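\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\conv}{Conv}

\begin{document}

\title{Jaeger-type dissections by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an and T\'othm\'er\'esz proved that the Jaeger trees of a semi-balanced ribbon graph give a shellable dissection of its root polytope, in which each simplex is attached along the facets opposite to its internally semi-passive edges. We obtain the whole theorem from a single deletion-contraction induction. The induction is carried out in the zonotope of the graph, of which the root polytope is a cross-section. It also extends the theorem to the cone spanned by any connected acyclic directed graph.
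\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note gives a short proof of the main result of K\'alm\'an and T\'othm\'er\'esz's paper \cite{KT} on root polytopes of directed graphs.

That result concerns \emph{semi-balanced} graphs $G$, in which every cycle has as many forward edges as backward ones. A ribbon structure and a starting point allow one to walk around any spanning tree of $G$. The tree is a \emph{Jaeger tree} if the walk sees each missing edge at its tail first. By \cite[Theorem 5.8]{KT}, the simplices of the Jaeger trees dissect the root polytope $\cQ_G$. By \cite[Theorem 6.2]{KT}, a lexicographic order shells this dissection, and the number of attaching facets of a simplex is the number of internally semi-passive edges of its tree.

The proof in \cite{KT}, which already improves on that of the special case in \cite{hyperBernardi}, consists of several separate arguments. Hyperplanes separate the simplices in pairs. An edge exchange, repeated until it stops, shows that they cover $\cQ_G$. For the shelling, earlier Jaeger trees are built by removing a branch of a given tree and growing it again from a new base node, after which their tours have to be verified. Finally, each attaching facet is covered by the simplices of these trees, using the dissection theorem for a subgraph. We know of no simpler proof in the later literature. The sequels \cite{symmetric,activities} quote the theorem. The second of them computes the $h^*$-vector without a shelling, but needs a dissection as its input.

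Deletion and contraction cannot be applied to the theorem directly, because contracting an edge usually destroys semi-balancedness. We therefore replace $\cQ_G$ with the \emph{zonotope} of $G$, for which the orientation is immaterial. There, every spanning tree of every connected ribbon graph receives a tile. One induction on the base edge shows that the tiles fill the zonotope and tells how each is attached to the earlier ones. In the semi-balanced case $\cQ_G$ is a cross-section near a corner of the zonotope, and the tiles that meet it are exactly those of the Jaeger trees. Covering, disjointness and shelling then follow together, with no exchange argument and no rebuilding of trees. What we keep from \cite{KT} is the device of summing coordinates over one side of a fundamental cut, which is now needed only for the base edge.

The ingredients have a history. Tiling a zonotope by adding one segment at a time goes back to Shephard \cite{Shephard}; see \cite[Chapter 9]{BR} for the half-open version. Bernardi \cite{Bernardi} introduced tours of trees and used deletion and contraction to express the Tutte polynomial through them. Our passive edges come from the mirror image of his activities, as treated by Courtiel \cite[Section 7]{Courtiel}. Nor do we claim the tiling itself as new: through the Cayley trick it corresponds to the dissection of the Lawrence polytope that Ding \cite{Ding} associates to Bernardi's bijection, cf.\ also \cite{hyperBernardi}. Our contribution is to see that the Jaeger dissection of every semi-balanced graph, together with its shelling, is a section of this tiling, and that the larger statement is the easier one to prove.

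Section \ref{sec:basics} contains the definitions and the statement of the theorem. The induction is in Section \ref{sec:zonotope}, and we take the cross-section in Section \ref{sec:shelling}, which completes the proof. Section \ref{sec:int_poly} adds the extension to acyclic graphs and recovers the formula for the interior polynomial.

\section{Root polytopes and Jaeger trees}
\label{sec:basics}

Throughout, $G=(V,E)$ is a (weakly) connected directed graph. Since we will contract edges, loops and multiple edges are allowed. Spanning trees are meant in the undirected sense and are identified with their edge sets.

To an edge $\varepsilon=\overrightarrow{th}$ we assign the difference $\bx_\varepsilon=\mathbf h-\mathbf t$ of standard basis vectors of $\R^V$. For $S\subset E$ we put $\cQ_S=\conv\{\bx_\varepsilon\mid\varepsilon\in S\}$, and we call $\cQ_G=\cQ_E$ the \emph{root polytope}. The vectors of a spanning tree $T$ form a basis of the hyperplane $H\subset\R^V$ where the coordinates add up to $0$. Thus $\cQ_T$ is a simplex of dimension $|V|-2$, with facets $\cQ_{T-\varepsilon}$ for $\varepsilon\in T$.

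If $G$ is semi-balanced, then some linear function $l\colon\R^V\to\R$ satisfies $l(\bx_\varepsilon)=1$ for all edges. Indeed, we may prescribe this on a spanning tree, and each other edge follows suit because of its fundamental cycle. In that case $\cQ_G$ has dimension $|V|-2$, too.

A \emph{dissection} of a polytope is a covering of it by simplices of full dimension that lie in the polytope and have disjoint relative interiors. An ordering of the simplices is a \emph{shelling order} if each simplex except the first meets the union of its predecessors in the union of one or more of its own facets.

Every edge consists of two \emph{half-edges}, one at its tail and one at its head. We write $\bar\eta$ for the partner of the half-edge $\eta$. A \emph{ribbon structure} arranges the half-edges at each vertex in a cyclic order, and we denote the successor of $\eta$ by $\sigma(\eta)$. A \emph{basis} is a choice of one half-edge (if $E\ne\varnothing$). Its vertex $b_0$ is the \emph{base node} and its edge is the \emph{base edge}. From now on $G$ comes with a ribbon structure and a basis.

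\begin{defn}[Tour of a spanning tree \cite{Bernardi}]
\label{def:tour}
The \emph{tour} of a spanning tree $T$ is the following sequence of half-edges. Its first term is the basis. A term $\eta$ is followed by $\sigma(\bar\eta)$ if its edge belongs to $T$, and by $\sigma(\eta)$ if not. The sequence ends just before the basis would be repeated.
\end{defn}

The tour is the walk along the boundary of a thickened copy of $T$, and it lists every half-edge exactly once \cite[Lemma 5]{Bernardi}. This fact is needed already for the definitions below, and it is the only outside result that we use. We say that an edge is \emph{first seen} at the earlier of its two halves.

For $\varepsilon\in T$, the \emph{far side} of $\varepsilon$ is the vertex set of the component of $T-\varepsilon$ that avoids $b_0$. The edges that enter or leave the far side form the \emph{fundamental cut} $C^*(T,\varepsilon)$, whose only element in $T$ is $\varepsilon$. The tour can change sides only along $\varepsilon$, so that
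\begin{equation}
\label{eq:far}
\parbox{0.82\textwidth}{the half-edges on the far side of $\varepsilon$ are those that the tour lists after the first half of $\varepsilon$, up to and including the second half.}
\end{equation}

\begin{defn}[Jaeger trees and semi-passivity \cite{KT}]
A spanning tree $T$ is a \emph{Jaeger tree} if all edges outside $T$ are first seen at their tails. The \emph{$T$-order} ranks the edges of $G$ by the positions of their tails in the tour of $T$. An edge $\varepsilon\in T$ is (internally) \emph{semi-passive} if the largest element of $C^*(T,\varepsilon)$ in the $T$-order crosses the cut in the direction opposite to $\varepsilon$.
\end{defn}

To order the spanning trees, replace each term of the tour of $T$ with $1$ if its edge is in $T$ and with $0$ otherwise. The resulting word determines the tour, hence also the tree. Let $\prec$ be the lexicographic order of these words. Thus $T'\prec T$ means that the two tours run together until they first see an edge that lies in only one of the trees, and that this edge, the \emph{first difference}, lies in $T$. If $T'$ is a Jaeger tree, then the first difference is first seen at its tail. Hence on Jaeger trees, $\prec$ agrees with the order of \cite[Definition 5.10]{KT}.

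We can now state the result to be proved.

\begin{thm}[{\cite[Theorems 5.8 and 6.2]{KT}}]
\label{thm:main}
Let $G$ be a connected semi-balanced graph with at least one edge, equipped with any ribbon structure and basis. Then the simplices $\cQ_T$ of the Jaeger trees dissect $\cQ_G$, and $\prec$ is a shelling order of this dissection. Every Jaeger tree $T$ satisfies
\begin{equation}
\label{eq:attach}
\cQ_T\cap\bigcup_{\substack{T'\prec T\\ T'\text{ Jaeger}}}\cQ_{T'}
=\bigcup_{\substack{\varepsilon\in T\\ \varepsilon\text{ semi-passive}}}\cQ_{T-\varepsilon}.
\end{equation}
In particular, $\cQ_T$ is attached along as many facets as $T$ has semi-passive edges.
\end{thm}

\section{Tiling the zonotope}
\label{sec:zonotope}

In this section the orientation of $G$ is arbitrary. For $\lambda\in\R^E$ we write $\partial\lambda=\sum_{\varepsilon\in E}\lambda_\varepsilon\bx_\varepsilon$, and we define the \emph{zonotope} of $G$ as
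\[\cZ_G=\{\,\partial\lambda\mid\lambda\in[0,2]^E\,\}.\]
(Any number greater than $1$ could take the place of $2$.) Given a spanning tree $T$, let $a_T(\varepsilon)=0$ if the edge $\varepsilon\in E$ is first seen at its tail, and let $a_T(\varepsilon)=2$ if it is first seen at its head.

\begin{defn}[Tiles and passivity]
The \emph{$T$-coordinates} of a point $\bp\in H$ are the entries of the unique $\lambda\in\R^E$ with
\[\partial\lambda=\bp\qquad\text{and}\qquad\lambda_\varepsilon=a_T(\varepsilon)\text{ for all }\varepsilon\notin T.\]
The \emph{tile} $\cP_T\subset\cZ_G$ is the parallelepiped formed by the points whose $T$-coordinates all lie in $[0,2]$. An edge $\varepsilon\in T$ is \emph{passive} if some edge of $C^*(T,\varepsilon)$ is first seen after $\varepsilon$ is first seen.
\end{defn}

\begin{thm}
\label{thm:zonotope}
Let $G$ be any connected directed graph with a ribbon structure and a basis, and let $\bp\in\cZ_G$.
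\begin{enumerate}[label=(\roman*)]
\item\label{cover} Some tile contains $\bp$.
\item\label{earlier} Suppose that $\bp\in\cP_T$, with $T$-coordinates $\lambda$. Then $\bp\in\cP_{T'}$ for some $T'\prec T$ if and only if $\lambda_\varepsilon=a_T(\varepsilon)$ for some passive edge $\varepsilon\in T$.
\end{enumerate}
\end{thm}

\begin{example}
Take the triangle of Figure \ref{fig:hexagon}, with the tail of $\alpha$ as the basis. Its spanning trees are $\{\beta,\gamma\}\prec\{\alpha,\gamma\}\prec\{\alpha,\beta\}$, and their sets of passive edges are $\varnothing$, $\{\alpha\}$, and $\{\alpha,\beta\}$. Accordingly, the tiles are attached along zero, one, and two sides. The last tree is not a Jaeger tree, as it sees $\gamma$ at its head first. This shifts its tile away from the origin by $2\bx_\gamma$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,>=stealth]
\node[circle,fill,scale=.5,label=below:$b_0$] (u) at (-6.5,0.7) {};
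\node[circle,fill,scale=.5] (v) at (-4.7,2) {};
\node[circle,fill,scale=.5] (w) at (-6.5,3.3) {};
\draw[thick,->] (u) -- node[below right] {$\alpha$} (v);
\draw[thick,->] (v) -- node[above right] {$\beta$} (w);
\draw[thick,->] (u) -- node[left] {$\gamma$} (w);
\draw[thick,fill=black!12] (0,0) -- (-1.73,1) -- (-1.73,3) -- (0,2) -- cycle;
\draw[thick,fill=black!12] (0,0) -- (1.73,1) -- (1.73,3) -- (0,2) -- cycle;
\draw[thick] (0,2) -- (1.73,3) -- (0,4) -- (-1.73,3) -- cycle;
\node at (-0.87,1.5) {\small $\cP_{\{\beta,\gamma\}}$};
\node at (0.87,1.5) {\small $\cP_{\{\alpha,\gamma\}}$};
\node at (0,3) {\small $\cP_{\{\alpha,\beta\}}$};
\node[below] at (0,0) {\small $\mathbf 0$};
\node[right] at (1.73,1) {\small $2\bx_\alpha$};
\node[left] at (-1.73,1) {\small $2\bx_\beta$};
\end{tikzpicture}
\caption{A triangle and its zonotope. The tiles of the Jaeger trees are shaded.}
\label{fig:hexagon}
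\end{figure}

For the induction we delete or contract the base edge $\alpha$ in the usual way. List the half-edges around $b_0$ as $(\eta,A)$, where $\eta$ is the basis. In $G-\alpha$ we simply erase $\eta$ and $\bar\eta$. If $\alpha$ is not a loop and the list around its other endpoint is $(\bar\eta,B)$, then in $G/\alpha$ the merged vertex gets the list $(B,A)$. In either case the new basis is the first entry of the new list at $b_0$. It is immediate from Definition \ref{def:tour} that erasing $\eta$ and $\bar\eta$ from the tour of $T$ leaves the tour of $T$ in $G-\alpha$ if $\alpha\notin T$, and the tour of $T/\alpha$ in $G/\alpha$ if $\alpha\in T$.

Hence the values $a_T$ on the remaining edges and the order $\prec$ are inherited by the two minors. So is the passivity of the remaining edges, since their fundamental cuts can lose only $\alpha$, which is seen before every other edge.

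\begin{proof}[Proof of Theorem \ref{thm:zonotope}]
We use induction on $|E|$, the case $E=\varnothing$ being trivial. If the base edge $\alpha$ is a loop, then $\bx_\alpha=\mathbf 0$ and no spanning tree contains $\alpha$, so the claims are the same as for $G-\alpha$. Suppose then that $\alpha$ is not a loop. Reversing $\alpha$, and replacing $\lambda_\alpha$ with $2-\lambda_\alpha$, translates the zonotope and all the tiles by one vector and does not affect the tours. So we may assume that $b_0$ is the tail of $\alpha$, that is, $a_T(\alpha)=0$ for all $T$.

The trees that avoid $\alpha$ precede all the others. Let $\cZ'$ be the union of their tiles. If $\alpha$ is a bridge, then $\cZ'=\varnothing$. Otherwise these are the tiles of $G-\alpha$, so by induction $\cZ'=\cZ_{G-\alpha}$, and \ref{earlier} holds for these trees.

Now let $T$ be a tree that contains $\alpha$, and let $\lambda$ be the $T$-coordinates of $\bp$. Take any $\mu\in[0,2]^E$ with $\partial\mu=\bp$. The tour of $T$ starts with $\alpha$, so by \eqref{eq:far} every other edge $\delta$ of $C^*(T,\alpha)$ is first seen on the far side of $\alpha$. Thus $\lambda_\delta=0$ if $\delta$ leaves the far side, and $\lambda_\delta=2$ if $\delta$ enters it. Summing the coordinates of $\partial\mu-\partial\lambda=\mathbf 0$ over the far side gives
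\begin{equation}
\label{eq:key}
\mu_\alpha-\lambda_\alpha=\sum_{\delta\text{ leaving}}\mu_\delta+\sum_{\delta\ne\alpha\text{ entering}}(2-\mu_\delta)\ \ge\ 0.
\end{equation}

\smallskip
\noindent Case 1: $\bp\in\cZ'$. Here \ref{cover} is clear, and $\bp$ lies in a tile that precedes $\cP_T$. The edge $\alpha$ is not a bridge, hence it is passive in $T$. We may choose $\mu$ with $\mu_\alpha=0$, so if $\bp\in\cP_T$, then \eqref{eq:key} forces $\lambda_\alpha=0$. Both conditions of \ref{earlier} are therefore true.

\smallskip
\noindent Case 2: $\bp\notin\cZ'$. Let $\bp'\in\cZ_{G/\alpha}$ be obtained from $\bp$ by adding up its coordinates at the two endpoints of $\alpha$. The $(T/\alpha)$-coordinates of $\bp'$ are the $\lambda_\varepsilon$ with $\varepsilon\ne\alpha$. We claim that
\begin{equation}
\label{eq:lift}
\bp\in\cP_T\iff\bp'\in\cP_{T/\alpha}.
\end{equation}
The forward direction is clear, so assume that $\lambda_\varepsilon\in[0,2]$ for all $\varepsilon\ne\alpha$. If $\alpha$ is a bridge, then \eqref{eq:key} reads $\lambda_\alpha=\mu_\alpha\in[0,2]$. If it is not, then \eqref{eq:key} gives $\lambda_\alpha\le2$, and moreover $\lambda_\alpha>0$. For otherwise the segment from $\lambda$ to $\mu$ would contain a point of $[0,2]^E$ with $\alpha$-coordinate $0$, which would put $\bp$ in $\cZ_{G-\alpha}=\cZ'$. This proves \eqref{eq:lift}.

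Thus $T\mapsto T/\alpha$ is an order-preserving bijection from the trees whose tiles contain $\bp$ to the trees of $G/\alpha$ whose tiles contain $\bp'$. In such a tree $T$ the edge $\alpha$ cannot serve as the $\varepsilon$ of \ref{earlier}: a bridge is not passive, and for a non-bridge we just saw that $\lambda_\alpha>0$. Hence \ref{cover} and \ref{earlier} for $G$ and $\bp$ follow from the same claims for $G/\alpha$ and $\bp'$.
\end{proof}

\section{Dissection and shelling}
\label{sec:shelling}

Before returning to the root polytope, we match the two notions of passivity. This is a restatement of the easy part of \cite[Lemma 6.4]{KT}.

\begin{lemma}
\label{lem:passive}
An edge $\varepsilon$ of a Jaeger tree $T$ is semi-passive if and only if it is passive and first seen at its tail.
\end{lemma}

\begin{proof}
Any other edge $\delta$ of $C^*(T,\varepsilon)$ is first seen at its tail. By \eqref{eq:far}, this happens between the two halves of $\varepsilon$ if $\delta$ leaves the far side, and before both halves if $\delta$ enters it. So if $\varepsilon$ is first seen at its head, then $\varepsilon$ itself is the largest edge of the cut in the $T$-order, and it is not semi-passive. If $\varepsilon$ is first seen at its tail, then it enters the far side, and passivity and semi-passivity both mean that some edge leaves the far side.
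\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be the hyperplane $l=1$, with $l$ as in Section \ref{sec:basics}. As $l(\partial\lambda)=\sum_\varepsilon\lambda_\varepsilon$, a vector $\lambda\in[0,2]^E$ has $\partial\lambda\in\Pi$ exactly when its entries add up to $1$. None of them can then be $2$. Therefore
\[\cZ_G\cap\Pi=\cQ_G\qquad\text{and}\qquad
\cP_T\cap\Pi=\begin{cases}\cQ_T&\text{if $T$ is a Jaeger tree,}\\ \varnothing&\text{otherwise.}\end{cases}\]
So by Theorem \ref{thm:zonotope}\ref{cover}, the simplices of the Jaeger trees cover $\cQ_G$.

On such a simplex $\cQ_T$, the $T$-coordinates $\lambda_\varepsilon$, for $\varepsilon\in T$, are the barycentric coordinates. Thus $\lambda_\varepsilon=a_T(\varepsilon)$ says that $\varepsilon$ is first seen at its tail and that the point lies in $\cQ_{T-\varepsilon}$. By Lemma \ref{lem:passive}, Theorem \ref{thm:zonotope}\ref{earlier} now becomes \eqref{eq:attach}. The right hand side of \eqref{eq:attach} lies in the boundary of $\cQ_T$, so the relative interiors of the simplices are disjoint.

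It remains to see that $T$ has a semi-passive edge whenever there is a Jaeger tree $T'\prec T$. Their first difference $\varepsilon\in T\setminus T'$ is first seen at its tail. Being connected, $T'$ contains an edge of $C^*(T,\varepsilon)$. That edge lies in $T'\setminus T$, hence it is first seen after the first difference. So $\varepsilon$ is passive, and by Lemma \ref{lem:passive} it is semi-passive.
\end{proof}

\section{Acyclic graphs and the interior polynomial}
\label{sec:int_poly}

If we look at the corner of the zonotope instead of a cross-section, then semi-balancedness can be weakened to the absence of directed cycles.

\begin{cor}
\label{cor:cone}
Let $G$ be a connected acyclic directed graph with a ribbon structure and a basis. The cone generated by $\{\bx_\varepsilon\mid\varepsilon\in E\}$ is the disjoint union, over the Jaeger trees $T$, of the half-open cones
\[\Big\{\,\sum_{\varepsilon\in T}\lambda_\varepsilon\bx_\varepsilon\ \Big|\ \lambda_\varepsilon\ge0\text{ for all $\varepsilon$, and }\lambda_\varepsilon>0\text{ if $\varepsilon$ is semi-passive}\,\Big\}.\]
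\end{cor}

\begin{proof}
A topological ordering of the vertices gives a linear function $l$ with $l(\bx_\varepsilon)\ge1$ for all edges. By scaling, it suffices to consider points $\bp$ of the cone with $l(\bp)\le1$. Every $\lambda\ge0$ with $\partial\lambda=\bp$ then has entries at most $1$. Hence $\bp\in\cZ_G$, and $\bp\in\cP_T$ holds exactly when $T$ is a Jaeger tree whose closed cone contains $\bp$. By Theorem \ref{thm:zonotope} and Lemma \ref{lem:passive} such trees exist, and the first of them is the only one in which all semi-passive edges have positive coordinates.
\end{proof}

The \emph{interior polynomial} $I_G$ of a connected semi-balanced graph is the $h^*$-polynomial of its root polytope, that is,
\[I_G(t)=(1-t)^{|V|-1}\sum_{k=0}^\infty|(k\cdot\cQ_G)\cap\Z^V|\,t^k.\]

\begin{cor}[\cite{KT}]
In the setting of Theorem \ref{thm:main} we have $I_G(t)=\sum_T t^{r(T)}$, where $T$ runs over the Jaeger trees and $r(T)$ is the number of semi-passive edges of $T$.
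\end{cor}

\begin{proof}
A point $\sum_{\varepsilon\in T}\lambda_\varepsilon\bx_\varepsilon$ with $\lambda\ge0$ lies in $k\cdot\cQ_G$ exactly for $k=\sum_\varepsilon\lambda_\varepsilon$. It is a lattice point if and only if all the $\lambda_\varepsilon$ are integers, because $\pm\lambda_\varepsilon$ is the sum of its coordinates over the far side of $\varepsilon$. Thus the half-open cone of $T$ in Corollary \ref{cor:cone} contributes $t^{r(T)}/(1-t)^{|V|-1}$ to the series.
\end{proof}

\end{document}
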